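\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\eps}{\epsilon}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\spn}{span}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Current Density Impedance Imaging of a Conductivity\\
with Unknown Anisotropy Ratio}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
One interior current and its boundary voltage are known to determine a
conductivity in a given conformal class. We show that the conformal class
need not be fully given. In a fibrous medium the same measurement determines
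both the conductivity along the fibres and the conductivity across them,
provided the fibres twist with a consistent handedness. The coefficients are
only H\"older continuous, the voltage is arbitrary, and inclusions are
allowed. In three dimensions the result is optimal: among all smooth linear
families of conductivity tensors, conformal classes and twisted fibre classes
are the only ones for which one current always determines the potential. For
smoother media we also characterize the potential as the unique Sobolev
minimizer of a least gradient functional built from the data.
\end{abstract}

\section{Introduction}
Muscle and white matter conduct differently along and across their fibres.
Diffusion Tensor Imaging (DTI) shows the direction of the fibres, but the
ratio of the two conductivities has to be inferred from a model
\cite{tuch}. Hoell, Moradifam and Nachman \cite{HMN} proved that once the
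whole anisotropy is known, so that $\sigma=c\sigma_0$ with $\sigma_0$ given,
one interior current $J$ determines the scalar $c$. In this paper we ask how
much of this prior knowledge is needed.

We consider conductivities of the form
\begin{equation}\label{form}
\sigma(x)=c(x)\sigma_0(x)+b(x)\,e(x)\otimes e(x),
\end{equation}
where the matrix $\sigma_0$ and the fibre field $e$ are known and
\emph{both} functions $c$ and $b$ are unknown. The case $e\equiv0$ is that of
\cite{HMN}. When $\sigma_0=I$ and $|e|=1$, \eqref{form} is the general
transversely isotropic medium with axis $e$. We show that in $\R^3$ one
current suffices exactly when $e$ satisfies a twisting condition. Straight
fibres fail the condition. Fibres that rotate monotonically from layer to
layer, as they do across the wall of the heart \cite{streeter}, satisfy it,
however slow the rotation.

\subsection{Background and Motivation}
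A voltage $f$ on the boundary of a body $\Omega\subset\R^n$ produces a
potential $u$ and a current $J$ with
\[
J=-\sigma\nabla u,\qquad \dv J=0\ \text{ in }\Omega,\qquad
u|_{\partial\Omega}=f,
\]
and $J$ can be measured by magnetic resonance. Nachman, Tamasan and Timonov
\cite{NTT} recovered an isotropic $\sigma$ from $f$ and $|J|$ by showing that
$u$ is the unique solution of a weighted least gradient problem. Inclusions
were treated in \cite{MNT1}. The anisotropic result is as follows.

\begin{theorem}[\cite{HMN}]\label{old}
Let $\partial\Omega$ be connected and Lipschitz, and let $\sigma=c\sigma_0$
be H\"older continuous outside perfectly conducting and insulating
inclusions. Suppose that $a=(\sigma_0^{-1}J\cdot J)^{1/2}$ is bounded, and
that the inclusions and the zero set of $a$ satisfy the structural hypotheses
of \cite{HMN}. Then $u$ minimizes $\int a\,(\sigma_0Dv\cdot Dv)^{1/2}$ among
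$BV$ functions with trace $f$, and all minimizers agree where $J\ne0$. Hence
$(f,\sigma_0,a)$ determines $c$ outside the inclusions wherever current
flows.
\end{theorem}

Later work refined the uniqueness theory of the least gradient problem
\cite{JMN,MNT2} and, for isotropic media, proved stability \cite{MT,LM}. In
these papers, as in reconstructions that combine currents with DTI
\cite{kwon}, the conformal class is given. Bal, Guo and Monard \cite{BGM}
reconstruct a completely unknown tensor, using at least $n+2$ currents that
satisfy independence conditions. We know of no earlier theorem that recovers
a variable anisotropy from one arbitrary current.

Our argument rests on the non-integrability of the hyperplanes orthogonal to
$e$. Non-integrability also yields uniqueness in the work of Cheng, Hwang and
Yang \cite[Theorem B]{CHY} on area-minimizing graphs in the Heisenberg group,
under a sign condition analogous to ours.

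\subsection{Statement of Results}
Throughout, $\Omega\subset\R^n$, $n\ge2$, is a bounded domain with connected
Lipschitz boundary. The matrix $\sigma_0$ is symmetric, bounded, uniformly
positive definite and locally H\"older continuous. We assume that
\[
\alpha:=\sigma_0^{-1}e\in C^1(\overline\Omega),
\]
and we regard $\alpha$, like a gradient, as a $1$-form. The field $e$ may
vanish, and we put $G=\{x\in\Omega:e(x)\neq0\}$. It is enough that $e$ be
given locally up to sign, since no global expression below depends on that
sign.

A \emph{horizontal field} is a vector field $V\in C^1_c(G)$ with
$\alpha\cdot V=0$. An open set $O\subset G$ is \emph{saturated} if it is
invariant under the flows of all horizontal fields. For example, $G$ is
saturated.

\begin{definition}\label{twist}
A point $x\in G$ is \emph{twisted} if there are a saturated set $O\ni x$ and
a closed $(n-3)$-form $\Theta\in C^1(\overline\Omega)$ such that the function
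$\tau$ defined by
\[
\alpha\wedge d\alpha\wedge\Theta=\tau\,dx
\]
is nonnegative on $O$ and positive at $x$. The field $e$ is \emph{coherently
twisted} if the twisted points are dense in $G$.
\end{definition}

The field $e\equiv0$ qualifies, and for $n=2$ it is the only one. For $n=3$
the form $\Theta$ is a constant, and the condition concerns the sign of
$\tau_0=\alpha\cdot\operatorname{curl}\alpha$. By Proposition \ref{three} it
says that
\begin{itemize}
\item[(T1)] $\tau_0$ does not vanish identically on any nonempty open subset
of $G$, and
\item[(T2)] no integral curve of a horizontal field meets both
$\{\tau_0>0\}$ and $\{\tau_0<0\}$.
\end{itemize}

The next definition is modelled on the notion of admissibility in \cite{HMN}.

\begin{definition}\label{adm}
A configuration $(O_0,O_\infty,\sigma,u,J)$ is \emph{admissible} with voltage
$f\in H^{1/2}(\partial\Omega)$ if the following hold.
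\begin{itemize}
\item[(i)] The insulator $O_0$ and the perfect conductor $O_\infty$ are
Lipschitz open sets, possibly empty, with disjoint closures contained in
$\Omega$. The set $\overline O_0$ misses the support of $e$ and is a finite
disjoint union of topological closed balls, at most one if $n=2$.
\item[(ii)] In $D=\Omega\setminus\overline{O_0\cup O_\infty}$ the matrix
$\sigma$ is uniformly positive definite and has the form \eqref{form}, with
$c,b$ bounded and locally H\"older continuous.
\item[(iii)] $u\in H^1(\Omega)$ has trace $f$, $J\in L^2(\Omega)$ is
divergence free in $\Omega$, and
\[
J=-\sigma\nabla u\ \text{ in }D,\qquad J=0\ \text{ in }O_0,\qquad
\nabla u=0\ \text{ in }O_\infty .
\]
\end{itemize}
\end{definition}

By elliptic regularity \cite[Chapter 8]{GT}, $u\in C^1(D)$ and $u$ is
continuous near $\overline O_\infty$. So the set $S=\{x\in D:J(x)\ne0\}$ is
open. Write $(\xi,\eta)_{\sigma_0}=\sigma_0\xi\cdot\eta$, and split a covector
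orthogonally in this inner product as
\[
\xi=\xi_\perp+\xi_\parallel,\qquad
\xi_\parallel=\frac{e\cdot\xi}{e\cdot\alpha}\,\alpha
\quad(\xi_\parallel=0\text{ where }e=0).
\]
Our interior data are the sizes of the current across and along the fibres:
\[
a_\perp=|j_\perp|_{\sigma_0},\qquad a_\parallel=|j_\parallel|_{\sigma_0},
\qquad\text{where } j=-\sigma_0^{-1}J .
\]
Both come from the same measurement, and $a_\perp^2+a_\parallel^2=a^2$.

\begin{theorem}\label{main}
Let $e$ be coherently twisted. Two admissible configurations with the same
data $(f,a_\perp,a_\parallel)$ have the same set $S$, the same $u$ and $c$ on
$S$, and the same $b$ on $S\cap\{a_\parallel>0\}$. If neither has insulating
inclusions, their potentials agree in all of $\Omega$.
\end{theorem}

For $e\equiv0$ this is the identification of $c$ in Theorem \ref{old}. The
sets in the conclusion are the natural ones, since $c$ drops out of Ohm's law
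where $J=0$ and $b$ drops out where $a_\parallel=0$. Nothing is assumed about
the critical points or level sets of $u$.

In three dimensions no other linear prior information will do. A \emph{linear
class} is a smooth vector bundle $\V$ of symmetric matrices, over a
neighbourhood of $\overline\Omega$, with a smooth positive definite section
$\sigma_0$. It has the \emph{one-current property} if any two H\"older
continuous positive definite sections that produce the same $J$ from the same
$f$ have the same potential.

\begin{theorem}\label{class}
Let $n=3$. A linear class $\V$ has the one-current property if and only if,
over $\overline\Omega$,
\[
\V=\spn\{\sigma_0\}\qquad\text{or}\qquad \V=\spn\{\sigma_0,\,e\otimes e\}
\]
with $e$ nowhere zero and coherently twisted. Every other class contains two
smooth conductivities, equal near $\partial\Omega$, that produce the same
nowhere vanishing current from the same voltage and have different
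potentials. Such a pair of the form \eqref{form} also exists whenever
$\sigma_0$ and $e$ are smooth near $\overline\Omega$ and $e$, possibly with
zeros, is not coherently twisted.
\end{theorem}

Finally, the potential can still be found by convex minimization. Put
\[
\F[v]=\int_\Omega\varphi(x,\nabla v)\,dx,\qquad
\varphi(x,\xi)=a_\perp|\xi_\perp|_{\sigma_0}
+a_\parallel|\xi_\parallel|_{\sigma_0}.
\]
Below, $1\le p\le2$ and $p'$ is the conjugate exponent. The hypothesis
$J\in L^{p'}$ always holds for $p=2$, and it holds for $p=1$ if the data are
bounded.

\begin{theorem}\label{var}
Suppose that $\alpha\ne0$ on $\overline\Omega$ and that almost every point is
twisted. Consider an admissible configuration with
$\sigma\in C^{1,\gamma}_{\rm loc}(D)$, $\gamma>0$, and $J\in L^{p'}(\Omega)$.
Then $u$ minimizes $\F$ among the functions in $W^{1,p}(\Omega)$ with trace
$f$, and every minimizer equals $u$ a.e.\ in $S$.
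\end{theorem}

In contrast with Theorem \ref{old}, uniqueness fails here in $BV$ (Remark
\ref{jump}).

The paper is arranged as follows. Section \ref{simple} treats the variational
problem and explains the role of twisting for smooth coefficients. Section
\ref{prelim} provides the tools needed for H\"older coefficients. Theorems
\ref{main} and \ref{var} are proved in Section \ref{uniq}, and Theorem
\ref{class} in Section \ref{obst}. Section \ref{app} is an appendix on
realizing a given function as a potential, and Section \ref{conc} concludes.

\section{Imaging with a Known Fibre Direction}\label{simple}
\subsection{The Variational Problem}
In $D$, Ohm's law reads
\begin{equation}\label{ohm}
j=c\nabla u+b\,(e\cdot\nabla u)\,\alpha,\qquad\text{that is,}\qquad
j_\perp=c\,(\nabla u)_\perp,\quad j_\parallel=\kappa\,(\nabla u)_\parallel ,
\end{equation}
where $\kappa=c+b\,e\cdot\alpha$. Both $c$ and $\kappa$ are eigenvalues of
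$\sigma_0^{-1}\sigma$, so they have a positive lower bound. Once $u$ is
known, they are given by
\begin{equation}\label{rec}
c=\frac{a_\perp}{|(\nabla u)_\perp|_{\sigma_0}}\ \text{ where }a_\perp>0,
\qquad
\kappa=\frac{a_\parallel}{|(\nabla u)_\parallel|_{\sigma_0}}\
\text{ where }a_\parallel>0 .
\end{equation}

In the next two lemmas the configuration is admissible,
$J\in L^{p'}(\Omega)$, and $v\in W^{1,p}(\Omega)$ has trace $f$.

\begin{lemma}\label{min}
We have $\F[v]\ge\F[u]$. If equality holds, then a.e.
\begin{equation}\label{eqcase}
a_\perp|(\nabla v)_\perp|_{\sigma_0}=(j_\perp,(\nabla v)_\perp)_{\sigma_0},
\qquad
a_\parallel|(\nabla v)_\parallel|_{\sigma_0}
=(j_\parallel,(\nabla v)_\parallel)_{\sigma_0}.
\end{equation}
\end{lemma}
\begin{proof}
The Cauchy--Schwarz inequality in each component gives
$\varphi(x,\xi)\ge(j,\xi)_{\sigma_0}=-J\cdot\xi$. For $\xi=\nabla u$ there is
equality in $D$ by \eqref{ohm}, and both sides vanish in the inclusions.
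Since $\dv J=0$,
\[
\F[v]\ge-\int_\Omega J\cdot\nabla v=-\int_\Omega J\cdot\nabla u=\F[u].
\]
Equality forces equality in both components.
\end{proof}

When $e\equiv0$, \eqref{eqcase} makes $\nabla v$ parallel to $\nabla u$, and
\cite{NTT,HMN} conclude by following level sets to the boundary. We use an
integral form of that step. Here and later we write
\begin{equation}\label{g}
g=\frac{(v-u)^2}{1+(v-u)^2}\in W^{1,p}_0(\Omega)\cap L^\infty(\Omega).
\end{equation}

\begin{lemma}\label{par}
If $du\wedge dv=0$ a.e.\ in $D$, then $v=u$ a.e.\ in $S$.
\end{lemma}
\begin{proof}
Extend the $L^2$ form $g\,du$ by zero outside $\Omega$. We have
$du\in L^{p'}(\Omega\setminus O_0)$, so approximating $g$ by functions in
$C_c^\infty(\Omega)$ gives $d(g\,du)=dg\wedge du=0$ in
$\R^n\setminus\overline O_0$. By Alexander duality the first homology of this
set is trivial, unless $n=2$ and $O_0\neq\emptyset$. In that case it is
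generated by a large circle, near which the form vanishes. Hence
$g\,du=d\psi$ in $\R^n\setminus\overline O_0$.

Since $\partial\Omega$ is connected, so is $\R^n\setminus\overline\Omega$, and
we may take $\psi=0$ there. Extending $\psi$ into the Lipschitz set $O_0$
gives $\psi\in H^1_0(\Omega)$. Therefore
\[
0=-\int_\Omega J\cdot\nabla\psi=\int_D g\,\sigma\nabla u\cdot\nabla u ,
\]
and $g=0$ a.e.\ in $S$.
\end{proof}

\subsection{The Effect of Twisting}
When $e\ne0$, \eqref{eqcase} gives only
\begin{equation}\label{rel}
dv=\lambda\,du+\mu\,\alpha ,
\end{equation}
and we must show that $\mu=0$. Suppose for the moment that $n=3$, that there
are no inclusions, and that everything in \eqref{rel} is smooth on
$\overline\Omega$. With $w=v-u$ we have $\mu\alpha=dw-(\lambda-1)du$, so
\[
\mu^2\,\alpha\wedge d\alpha=\mu\alpha\wedge d(\mu\alpha)
=-d(w\,d\lambda\wedge du).
\]
As $w=0$ on $\partial\Omega$, we get $\int_\Omega\tau_0\mu^2=0$. If
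$\tau_0>0$, then $\mu=0$. In Theorem \ref{main} the functions $\lambda$ and
$\mu$ cannot be differentiated, and the sign of $\tau_0$ may vary. Section
\ref{prelim} deals with these two points.

\begin{proposition}\label{three}
For $n=3$, the field $e$ is coherently twisted if and only if {\rm(T1)} and
{\rm(T2)} hold.
\end{proposition}
\begin{proof}
Let $e$ be coherently twisted. Then (T1) is clear. If a horizontal flow took
a point of $\{\tau_0>0\}$ into $\{\tau_0<0\}$, it would do the same to a
nearby twisted point, contrary to Definition \ref{twist}.

Conversely, assume (T1) and (T2). Let $O$ be the union of the images of
$\{\tau_0>0\}$ under all finite compositions of horizontal flows. This set is
open and saturated. If it met $\{\tau_0<0\}$, some composition would take a
nonempty open subset of $\{\tau_0>0\}$ into $\{\tau_0<0\}$. By (T1) we could
choose the starting point so that $\tau_0\ne0$ at each change of flow. One of
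the flows would then violate (T2). So every point with $\tau_0>0$ is twisted,
with $\Theta=1$. The points with $\tau_0<0$ are treated in the same way.
\end{proof}

\begin{remark}
If $\sigma_0=I$ and $e=(\cos\phi(x_3),\sin\phi(x_3),0)$, then
$\tau_0=-\phi'$, so every strictly monotone $\phi\in C^1$ gives a coherently
twisted field. For $n\ge5$ and smooth $\alpha$, every point at which
$\omega=\alpha\wedge d\alpha\wedge d\alpha$ is nonzero is twisted. Indeed,
take $O=G$ and $\Theta=d(\zeta\,\alpha\wedge{*\omega})$ with a bump function
$\zeta\ge0$. Then $\tau=\zeta|\omega|^2$.
\end{remark}

\section{Preliminaries for the General Case}\label{prelim}
Exterior derivatives and divergences are now taken in the sense of
distributions.

\subsection{A Chain Rule}
The chain rule for the divergence fails for general bounded fields in $\R^3$
\cite{CGSW}. In the plane it can be studied through level sets, as in
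\cite{ABC,BG}. The next lemma is in the spirit of those papers, and its
counting step is a variant of Moore's theorem on triods \cite{moore}.

\begin{lemma}\label{plane}
Let $B\subset\R^2$ be open, $u\in C^1(B)$ and $P,R\in C(B,\R^m)$, and suppose
that $d(P\,du)=R\,dx$. If $h$ is $C^1$ near $P(B)$, then
$d(h(P)\,du)=Dh(P)R\,dx$.
\end{lemma}
\begin{proof}
Let $Q\subset B$ be a closed square. Mollifying $P\,du$ shows that
\begin{equation}\label{stokes}
\int_{\partial Q}\phi P\,du=\int_Q d\phi\wedge P\,du+\int_Q\phi R\,dx,
\qquad\phi\in C^1(Q).
\end{equation}
We claim that if a scalar function $k$ is $L$-Lipschitz on $P(Q)$, then
\begin{equation}\label{lip}
\Big|\int_{\partial Q}k(P)\,du\Big|\le L\int_Q|R|\,dx .
\end{equation}

Put $E_t=Q\cap\{u=t\}$. By the one-dimensional Sard theorem, for a.e.\ $t$
the set $E_t\cap\partial Q$ is finite, contains no corner, and consists of
points where the tangential derivative of $u$ is nonzero. Moreover, for all
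but countably many $t$, no component of $E_t$ contains three points of
$\partial Q$. To see this, fix a countable dense subset of $\partial Q$. If a
component contains three boundary points, some triple from this subset cuts
$\partial Q$ into three open arcs that all meet the component. Two disjoint
continua in $Q$ cannot both meet all three arcs, since they would then
contain interlaced pairs of boundary points. So each triple serves at most
one value of $t$.

Fix $t_0$ with all these properties. Distinct components of a compact set are
separated by relatively clopen subsets. Thus $E_{t_0}$ is a finite union of
disjoint compact sets, each containing at most two points of $\partial Q$.
Choose disjoint relatively open neighbourhoods $N_i\subset Q$ of these sets.
For a small open interval $I\ni t_0$ we have
$Q\cap u^{-1}(I)\subset\bigcup N_i$. Also $\partial Q\cap u^{-1}(I)$ consists
of one arc around each point of $E_{t_0}\cap\partial Q$, and $u$ maps each arc
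diffeomorphically onto $I$.

For $\chi\in C_c^1(I)$, the function $\phi=\chi(u)\one_{N_i}$ belongs to
$C^1(Q)$ and satisfies $d\phi\wedge du=0$. Formula \eqref{stokes} with
$(1,0)$ in place of $(P,R)$ gives $\int_{\partial Q}\phi\,du=0$. Hence $N_i$
contains either no arc or two arcs, with $u$ increasing on one and decreasing
on the other. In the second case let $x_i^+(t)$ and $x_i^-(t)$ be their
respective points at level $t$. By \eqref{stokes},
\[
\int_I\chi(t)\,\big[P(x_i^+(t))-P(x_i^-(t))\big]\,dt
=\int_{N_i}\chi(u)R\,dx .
\]
So $|P(x_i^+)-P(x_i^-)|\,dt\le u_\#(\one_{N_i}|R|\,dx)$ as measures on $I$.
Let $\nu$ be the push-forward under $u$ of the measure $k(P)\,du$ on
$\partial Q$. It is absolutely continuous, and its density on $I$ is
$\sum_i[k(P(x_i^+))-k(P(x_i^-))]$. Therefore
$|\nu|\le L\,u_\#(\one_Q|R|\,dx)$ on $I$. Such intervals cover almost all of
$\R$, and \eqref{lip} follows.

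Now divide $Q$ into small squares $Q'$ with centres $x'$. Apply \eqref{lip}
on $Q'$ to $k(y)=h(y)-Dh(P(x'))y$. Its Lipschitz constant on $P(Q')$ tends to
zero with the mesh, uniformly in $Q'$. Using \eqref{stokes} with $\phi=1$ for
the linear part, we get
\[
\int_{\partial Q'}h(P)\,du=Dh(P(x'))\int_{Q'}R\,dx+o(1)\int_{Q'}|R|\,dx .
\]
Summing and passing to the limit gives
$\int_{\partial Q}h(P)\,du=\int_QDh(P)R\,dx$. This holds for every square,
which proves the lemma.
\end{proof}

\begin{lemma}\label{chain}
On an open subset of $\Omega$, $n\ge3$, let $u,v\in C^1$ and
$\lambda,\mu\in C^0$ satisfy \eqref{rel}, with $\mu\alpha\ne0$ everywhere.
Then for every $H\in C^1(\R^2)$,
\begin{equation}\label{chainf}
d\big(H(\lambda,\mu)\,\alpha\wedge du\big)
=\mu H_\lambda\,\alpha\wedge d\alpha+(H-\mu H_\mu)\,d\alpha\wedge du .
\end{equation}
\end{lemma}
\begin{proof}
Put $\eta=dv\wedge du=\mu\,\alpha\wedge du$ and $P=(1/\mu,\lambda/\mu)$. Then
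$P\eta=(\alpha\wedge du,\alpha\wedge dv)$, so
\[
d(P\eta)=R:=(d\alpha\wedge du,\ d\alpha\wedge dv),
\]
which is continuous. We claim that $d(h(P)\eta)=Dh(P)R$ for $h$ of class
$C^1$ near the range of $P$.

The claim is local. It is also invariant under $C^1$ changes of coordinates,
as is every identity $d\omega=\omega'$ between continuous forms. Since
$\mu\alpha\ne0$, the forms $du$ and $dv$ do not vanish together. They play
symmetric roles in the claim, so we may assume that $v=x_n$. The components
of $d(P\eta)$ and $d(h(P)\eta)$ without $dx_n$ then vanish. The remaining
components of $d(P\eta)$ are, up to sign,
\[
\partial_i(P\,\partial_lu)-\partial_l(P\,\partial_iu),\qquad i<l<n .
\]
By continuity, each of these equals the corresponding component of $R$ on
every plane parallel to the $(x_i,x_l)$-plane. Lemma \ref{plane} on these
planes and Fubini's theorem prove the claim.

Take $h(P)=P_1H(P_2/P_1,1/P_1)$. Then $h(P)\eta=H\,\alpha\wedge du$ and
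$Dh=(H-\lambda H_\lambda-\mu H_\mu,\ H_\lambda)$. Since
$d\alpha\wedge dv=\lambda\,d\alpha\wedge du+\mu\,\alpha\wedge d\alpha$, we
obtain \eqref{chainf}.
\end{proof}

Given $\Theta$ as in Definition \ref{twist}, define a vector field $X$ by
\[
(\xi\cdot X)\,dx=\xi\wedge\alpha\wedge du\wedge\Theta
\quad\text{for all covectors }\xi .
\]
For $n=3$ and $\Theta=1$ this is $X=\alpha\times\nabla u$. In general
$(\dv X)\,dx=d\alpha\wedge du\wedge\Theta$, so wherever \eqref{rel} holds,
\begin{equation}\label{X}
\alpha\cdot X=\nabla u\cdot X=\nabla v\cdot X=0,\qquad
|X|+|\dv X|\le C|\nabla u| .
\end{equation}
The exterior product of \eqref{chainf} with $\Theta$ is
\begin{equation}\label{key}
\dv\big(H(\lambda,\mu)X\big)=\tau\mu H_\lambda+(H-\mu H_\mu)\dv X .
\end{equation}

\subsection{Localization to Saturated Sets}
\begin{lemma}\label{sat}
Let $O$ be saturated. Suppose that $Z$ and $\dv Z$ belong to
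$L^{p'}(\Omega)$, that $\alpha\cdot Z=0$, and that $Z$ vanishes near each
point of $\Omega\setminus G$. If $g\in W_0^{1,p}(\Omega)$ and
$Z\cdot\nabla g=0$ a.e., then $\int_Og\dv Z\,dx=0$.
\end{lemma}
\begin{proof}
It suffices to show that $\dv(\one_OZ)=\one_O\dv Z$ near each point of $G$.
This identity then holds in $\Omega$ and can be tested with $g$.

Let $\rho=\operatorname{dist}(\cdot,\R^n\setminus O)$. The flow $\Phi_t$ of a
horizontal field $V$ preserves $\R^n\setminus O$, so
$\rho\circ\Phi_t\le\exp(C|t|)\rho$. Hence $|V\cdot\nabla\rho|\le C\rho$ a.e.
Horizontal fields span $\ker\alpha$, so $|Z\cdot\nabla\rho|\le C\rho|Z|$
locally in $G$. The functions $\zeta_\eps=\min(\rho/\eps,1)$ converge to
$\one_O$, and
\[
|Z\cdot\nabla\zeta_\eps|\le C|Z|\,\one_{\{0<\rho<\eps\}}\to0
\quad\text{in }L^1_{\rm loc}(G).
\]
Now let $\eps\to0$ in the product rule for $\dv(\zeta_\eps Z)$.
\end{proof}

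\section{Uniqueness and Determining the Anisotropy}\label{uniq}
Fix odd functions $\beta_k\in C_c^\infty(\R\setminus\{0\})$ such that
$\beta_k(t)=t$ for $1/k\le|t|\le k$, $t\beta_k(t)\ge0$, and $|\beta_k'|\le C$
uniformly in $k$. The functions $r_k(t)=\beta_k(t)-t\beta_k'(t)$ satisfy
\begin{equation}\label{rk}
|r_k(t)|\le C|t|,\qquad r_k(t)\to0\quad\text{for every }t .
\end{equation}

\subsection{H\"older Conductivities}
\begin{proof}[Proof of Theorem \ref{main}]
Mark the second configuration with tildes. Put $v=\tilde u$ and
$D'=D\cap\tilde D$, and take $p=2$.

\emph{Step 1: the currents agree in $D'$.} The two configurations have the
same functional $\F$. By Lemma \ref{min} both potentials minimize it, so
\eqref{eqcase} holds. By \eqref{ohm} for the second configuration, this gives
$(j_\perp,\tilde\jmath_\perp)_{\sigma_0}=a_\perp^2$ and
$(j_\parallel,\tilde\jmath_\parallel)_{\sigma_0}=a_\parallel^2$ in $D'$. Hence
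$j=\tilde\jmath$ there, and \eqref{rel} holds in $D'$ with
\[
\lambda=\frac{c}{\tilde c},\qquad
\mu=\frac{b\,e\cdot\nabla u-\tilde b\,e\cdot\nabla v}{\tilde c}.
\]
Both functions are continuous, $\lambda$ is bounded, $\mu\in L^2(D')$, and
$\mu=0$ outside $G$.

\emph{Step 2: $du\wedge dv=0$ in $D'$.} This is clear outside $G$. By
continuity it suffices to prove it near a twisted point $x_0\in D'$. Let
$O,\Theta,\tau$ belong to $x_0$. Let $T$ be the finite set of values taken by
$u$ on $O_\infty$ and by $v$ on $\tilde O_\infty$. Choose a smooth
$\chi:\R\to[0,1]$ that vanishes near $T$, and put
\[
Z=\chi(u)\chi(v)\,\lambda\beta_k(\mu)\,X\ \text{ in }D',\qquad
Z=0\ \text{ in }\Omega\setminus D'.
\]
This field vanishes near the closures of the perfect conductors, by the
choice of $\chi$. It vanishes near the closures of the insulators, where
$e=0$. It also vanishes near each zero of $\mu$ in $D'$. Where $\mu\ne0$ we
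may use \eqref{key} with $H=\lambda\beta_k(\mu)$. Together with \eqref{X},
this gives
\[
\dv Z=\one_{D'}\,\chi(u)\chi(v)
\big[\tau\mu\beta_k(\mu)+\lambda r_k(\mu)\dv X\big]\quad\text{in }\Omega .
\]
Thus $Z$ and $\dv Z$ belong to $L^2(\Omega)$, and Lemma \ref{sat} applies with
the function $g$ of \eqref{g}.

Let $k\to\infty$. The term containing $r_k$ is dominated by
$C|\mu||\nabla u|\in L^1$, and its integral tends to zero by \eqref{rk}. The
other term is nonnegative on $O$. By Fatou's lemma,
\[
\int_{O\cap D'}g\,\chi(u)\chi(v)\,\tau\mu^2\,dx=0 .
\]
Since $\chi$ is arbitrary, at a.e.\ point near $x_0$ we have $\mu=0$, or
$u=v$, or $u\in T$, or $v\in T$. On each of these four sets
$du\wedge dv=0$ a.e.

\emph{Step 3: the potentials agree.} Almost every point of $D\setminus D'$
lies in $\tilde O_\infty$ or in $\tilde O_0$. In the first set $dv=0$. In the
second the data vanish, so $du=0$. Hence $du\wedge dv=0$ a.e.\ in $D$, and
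Lemma \ref{par} gives $v=u$ a.e.\ in the open set $S$. In particular
$\nabla v\ne0$ and $\tilde J\ne0$ a.e.\ in $S$. So $S$ misses
$\tilde O_0\cup\tilde O_\infty$ and, being open, misses its closure. By Step 1,
$S\subset\tilde S$, and by symmetry $S=\tilde S$. If there are no insulators,
then $\nabla u=\nabla v=0$ a.e.\ outside $S$, so $u=v$ in $\Omega$.

\emph{Step 4: the coefficients agree.} Suppose that $a_\perp=0$ on a nonempty
open subset of $S$. There $du$ is a nonzero multiple of $\alpha$, so the
subset lies in $G$. Differentiating $\alpha\wedge du=0$ gives
$d\alpha\wedge du=0$, and hence $\alpha\wedge d\alpha=0$. This contradicts the
density of twisted points. So \eqref{rec} gives $c=\tilde c$ on a dense
subset of $S$, and then on $S$ by continuity. Where $a_\parallel>0$ it also
gives $\kappa=\tilde\kappa$, and therefore $b=\tilde b$.
\end{proof}

\subsection{Uniqueness of the Minimizer}
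For a general minimizer, $\lambda$ and $\mu$ are neither continuous nor
bounded. We compensate by using the sign of $\lambda$.

\begin{proof}[Proof of Theorem \ref{var}]
Here $G=\Omega$, $O_0=\emptyset$ and $u\in C^2(D)$. By Lemma \ref{min}, $u$ is
a minimizer. Let $v$ be another. By Lemma \ref{par} it suffices to show that
$du\wedge dv=0$ a.e.\ in $D$.

Let $U=\{x\in D:\alpha\wedge du\ne0\}$. The derivatives of the $C^1$ form
$\alpha\wedge du$ vanish a.e.\ on its zero set. So a.e.\ in $D\setminus U$ the
form $du$ is a multiple of $\alpha$ with $d\alpha\wedge du=0$. Since
$\alpha\wedge d\alpha\ne0$ a.e., it follows that $du=0$ a.e.\ in
$D\setminus U$.

In $U$, \eqref{eqcase} gives \eqref{rel} with
$\lambda,\mu\in L^1_{\rm loc}(U)$ and
\begin{equation}\label{mub}
\lambda\ge0,\qquad \frac{|\mu|}{1+\lambda}\le C(|\nabla u|+|\nabla v|).
\end{equation}
Fix $O,\Theta,\tau$ belonging to a twisted point. The fields $\lambda X$ and
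$\mu X$ correspond to the forms $\alpha\wedge dv\wedge\Theta$ and
$dv\wedge du\wedge\Theta$. Therefore
\[
\dv(\lambda X)=\lambda\dv X+\tau\mu,\qquad\dv(\mu X)=0\qquad\text{in }U .
\]
We use the commutator lemma \cite[Lemma II.1]{DL}: if $X$ is $C^1$ and both
$q$ and $\dv(qX)$ are in $L^1_{\rm loc}$, then the mollifications $q_\eps$
satisfy $X\cdot\nabla q_\eps\to\dv(qX)-q\dv X$ in $L^1_{\rm loc}$. It yields
\eqref{key} in $U$ for $H=-\beta_k(\mu)/(1+\lambda)$, which is bounded with
bounded derivatives on $\lambda\ge0$. That is,
\begin{equation}\label{key2}
\dv(HX)=\frac{\tau\mu\beta_k(\mu)}{(1+\lambda)^2}
-\frac{r_k(\mu)}{1+\lambda}\dv X .
\end{equation}

This identity remains true in $D$ when $HX$ and the right side are extended
by zero. Indeed, $\rho=|\alpha\wedge du|$ is locally Lipschitz in $D$ and
$|X|\le C\rho$. If $\zeta$ is smooth, zero on $[0,1]$ and one on
$[2,\infty)$, then locally
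$|X\cdot\nabla\zeta(\rho/\eps)|\le C\one_{\{\eps<\rho<2\eps\}}$, which tends
to zero in $L^1$.

Apply Lemma \ref{sat} to $Z=\chi(u)HX$, where $\chi:\R\to[0,1]$ is smooth and
vanishes near $u(O_\infty)$. By \eqref{rk} and \eqref{mub}, the last term of
\eqref{key2} is dominated by $C(|\nabla u|+|\nabla v|)|\nabla u|\in L^1$.
Letting $k\to\infty$ gives
\[
\int_{O\cap U}g\,\chi(u)\,\frac{\tau\mu^2}{(1+\lambda)^2}\,dx=0 .
\]
As before, $du\wedge dv=0$ a.e.\ in $U\cap O\cap\{\tau>0\}$. Countably many
of the open sets $O\cap\{\tau>0\}$ cover all twisted points, and hence almost
all of $\Omega$.
\end{proof}

Lemma \ref{min} does not use continuity of the coefficients. So, under the
hypotheses of Theorem \ref{var}, even a competitor with bounded measurable
$c$ and $b$ that produces the same data has potential $u$ on $S$, and its
coefficients are given a.e.\ there by \eqref{rec}.

\begin{remark}\label{jump}
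Theorem \ref{var} fails in $BV$. Let $\Omega\subset\R^3$ be the ball of radius
$12$ about the origin and let $\sigma_0=I$. In cylindrical coordinates take
\[
\alpha=\cos r\,dz+r\sin r\,d\theta,\qquad\sigma=\exp(4z)I,\qquad u=z-r^2 .
\]
Then $\alpha$ is smooth and of unit length, $\tau_0=1+\frac{\sin2r}{2r}>0$,
and $\dv(\sigma\nabla u)=0$. Choose a nonzero $\chi\in C_c^\infty(-1,1)$ with
$\chi\ge0$ and $|\chi'|<1$. The function $v=u+\chi(u)\one_{\{r<\pi\}}$ equals
$u$ near $\partial\Omega$. The absolutely continuous part of $Dv$ is a
positive multiple of $\nabla u$. The jump part lies on $r=\pi$ and points
along $-\nabla r$. On that cylinder $\alpha=-dz$, so this is also the
direction of $j_\perp$. Hence $\varphi(x,Dv)=-J\cdot Dv$ as measures, and
$\int_\Omega\varphi(x,Dv)=\F[u]$.
\end{remark}

\section{Geometrical Obstructions to Uniqueness}\label{obst}
In this section $n=3$ and all objects are smooth. A \emph{member} of the
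class is a section of $\V$ or, for the last assertion of Theorem \ref{class},
a matrix field of the form \eqref{form}. We say that \emph{uniqueness fails}
if there is a pair of conductivities as described in that theorem. All our
examples come from one local criterion.

\begin{lemma}\label{crit}
Let $K\subset\Omega$ be a closed ball or an embedded solid torus, and let $u$
be defined and free of critical points near $K$. Suppose that
\begin{equation}\label{lin}
\sigma_*\nabla w=M\nabla u ,
\end{equation}
where $\sigma_*$ and $M$ are members of the class, $\sigma_*$ is positive
definite, $w\not\equiv0$, and $M$ and $w$ are supported in $K$. Then
uniqueness fails.
\end{lemma}
\begin{proof}
By Lemma \ref{real}(a) we may assume that $u$ is defined and free of critical
points near $\overline\Omega$. For small $\eps>0$ the same holds for
$v=u+\eps w$, and $\sigma_*+\eps M$ is positive definite. Lemma \ref{real}(b)
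gives $c>0$ with $\dv(c\sigma_*\nabla v)=0$. By \eqref{lin},
$c\sigma_*\nabla v=c(\sigma_*+\eps M)\nabla u$. So $c\sigma_*$ and
$c(\sigma_*+\eps M)$ form the required pair.
\end{proof}

\subsection{Fibres that are not Coherently Twisted}
We call a curve in $G$ horizontal if $\alpha$ annihilates its tangent.

\begin{lemma}\label{loop}
If {\rm(T2)} fails, there is a smooth embedded closed horizontal curve on
which $\tau_0$ takes both signs and near which a sign of $e$ can be chosen.
\end{lemma}
\begin{proof}
After approximation, an embedded integral arc of a smooth horizontal field
joins points at which $\tau_0$ has opposite signs. We work in a flow box with
coordinates $(s,x,z)$ in which the field is $\partial_s$ and the arc lies on
$x=z=0$. There $\alpha$ is a nonvanishing multiple of
$\cos\vartheta\,dz-\sin\vartheta\,dx$ for a smooth function $\vartheta$, and
$\tau_0$ is a nonvanishing multiple of $\partial_s\vartheta$.

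Thus $\vartheta(\cdot,0,0)$ is not monotone. By Sard's theorem it takes some
regular value at two points $s_1<s_2$ where its derivative has opposite
signs. After a rotation of $(x,z)$ this value is $0$. In the plane $z=0$, the
set $\{\vartheta=0\}$ is, near each $s_i$, a graph over the $x$-axis, and
both graphs are horizontal. Together with the lines $x=0$ and $x=\eps$ they
form an embedded horizontal quadrilateral on which $\tau_0$ takes both signs.

It remains to round the corners. Near a corner, $(x,y,z)$ with
$y=\tan\vartheta$ are coordinates, and a curve is horizontal when
$dz=y\,dx$. The two sides lie in $z=0$, along $y=0$ and along a line
$x=\text{const}$. In a small disc of the $(x,y)$-plane, replace the corner by
a smooth simple arc on which $\int y\,dx=0$. This is done by rounding the
corner and cancelling the area with a small bump. Lift the new arc by
$z=\int y\,dx$. The lift is embedded, stays close to the corner, and joins
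the two sides smoothly.
\end{proof}

\begin{proposition}\label{notw}
If $e$ is not coherently twisted, uniqueness fails in the class \eqref{form}.
\end{proposition}
\begin{proof}
We shall find an embedded circle $\Gamma\subset G$ and coordinates
$(s,u,\theta)$, $s\in\R/\mathbb Z$, on a tube around it, such that $\Gamma$ is
one of the $s$-circles, all the $s$-circles are horizontal, and
\begin{equation}\label{nondeg}
\alpha\wedge du\ne0,\qquad e\cdot\nabla u\ne0 .
\end{equation}
This suffices. Indeed, $\alpha\in\spn\{du,d\theta\}$, so
$d\theta\in\spn\{du,\alpha\}$. A bump function $w$ of $(u,\theta)$ then
satisfies $dw=\lambda\,du+\mu\alpha$ with smooth $\lambda,\mu$ supported in
the tube. So \eqref{lin} holds with
\[
\sigma_*=\sigma_0,\qquad
M=\lambda\sigma_0+\frac{\mu}{e\cdot\nabla u}\,e\otimes e .
\]

Suppose first that (T1) fails. The Frobenius theorem gives local coordinates
$(x,y,z)$ in which $\alpha$ is a nonvanishing multiple of $dz$. Take
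$u=z+x^2+y^2$ and $\theta=z$, and let $\Gamma$ be a small circle about the
origin in the plane $z=0$. Since $dz(e)\ne0$, \eqref{nondeg} holds near
$\Gamma$.

Suppose now that (T2) fails, and let $\Gamma(s)$ be the curve of Lemma
\ref{loop}. Let $\Phi_x$ be the flow of a smooth horizontal field that is
independent of $\Gamma'$ along $\Gamma$. In the coordinates
$(s,x,z)\mapsto\Phi_x\big(\Gamma(s)+z\,e(\Gamma(s))\big)$, the field
$\partial_x$ is horizontal and $\partial_z=e$ on $\Gamma$. So $\alpha$ is a
nonvanishing multiple of
\[
dz-A(s,x,z)\,ds,\qquad A(s,0,0)=0 .
\]
Put $m(s)=A_x(s,0,0)$ and $q(s)=A_z(s,0,0)$. On $\Gamma$, $m$ is a
nonvanishing multiple of $\tau_0$, so it takes both signs. We can therefore
choose smooth \emph{positive} periodic functions $k$ and then $h$ such that
\[
\int_0^1(q+km)\,ds=0,\qquad\int_0^1Ehm\,ds=0,\qquad\text{where }
E(s)=\exp\Big(-\int_0^s(q+km)\Big).
\]
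For small parameters $(u,\theta,r)$, define a horizontal curve by
\[
x=k(s)z+h(s)u+m(s)r,\qquad z'=A(s,x,z),\qquad z(0)=\theta .
\]
The linearized equation is $(Ez)'=Em(hu+mr)$, and $E(0)=E(1)=1$. Hence
\[
z(1)-\theta=r\int_0^1Em^2\,ds+O(u^2+\theta^2+r^2).
\]
By the implicit function theorem there is a smooth
$r(u,\theta)=O(u^2+\theta^2)$ for which the curve is periodic.

Along $\Gamma$ we have $dx-k\,dz=h\,du$ and $\partial z/\partial\theta=1/E$.
So $(s,u,\theta)$ are coordinates on a tube around $\Gamma$. Finally,
$du(\partial_x)=1/h$ and $du(e)=-k/h$ on $\Gamma$, which gives
\eqref{nondeg} on a thin tube.
\end{proof}

\subsection{Other Linear Classes}
Equation \eqref{lin} keeps its form under affine changes of variables. We may
therefore assume that a chosen point of $\Omega$ is the origin, that
$\sigma_0(0)=I$, and that one further member of the class is diagonal there.

\begin{proposition}\label{big}
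If $\V$ has rank at least three, uniqueness fails.
\end{proposition}
\begin{proof}
Let $I,A,B\in\V(0)$ be independent, with
$A=\operatorname{diag}(A_1,A_2,A_3)$. Summing over cyclic permutations
$(i,l,m)$ of $(1,2,3)$, we have
\[
\det(\xi,A\xi,B\xi)=\sum k_i\,\xi_l\xi_m(B\xi)_i,\qquad k_i=A_m-A_l .
\]
At most one $k_i$ is zero. Suppose that this polynomial vanishes identically.
Then $k_iB_{il}=0$ for all $l\ne i$, so the symmetric matrix $B$ is diagonal.
Also $\sum k_iB_{ii}=0$, which means $B\in\spn\{I,A\}$, a contradiction.

So for some $\xi$ the map $M\mapsto M\xi$ sends $\V(x)$ onto $\R^3$ for $x$
near $0$. With $u=\xi\cdot x$ and $\sigma_*=\sigma_0$, we can solve
\eqref{lin} smoothly for $M$ whenever $w$ is supported in a small ball.
\end{proof}

\begin{proposition}\label{tri}
If $\V$ has rank two and, at some point of $\Omega$, a member $\sigma_1$ is
such that $\sigma_0^{-1}\sigma_1$ has three distinct eigenvalues, then
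uniqueness fails.
\end{proposition}
\begin{proof}
Let that point be $0$, with $\sigma_0(0)=I$ and $\sigma_1(0)=A$ diagonal. We
work in the variable $y=x/\delta$. As $\delta\to0$, the two matrix fields
converge to $I$ and $A$ smoothly on compact sets. Put $u=|y|^2/2$ and
$\theta_0=Ay\cdot y/2$, and define
\[
N=\sigma_0\nabla u\times\sigma_1\nabla u,\qquad Y_0=\sigma_0N,\qquad
Y_1=\sigma_1N .
\]
Then $Y_0\cdot\nabla u=Y_1\cdot\nabla u=0$ for every $\delta$.

Choose a unit vector $y_*$, with no zero coordinate, such that
$Ay_*\cdot y_*$ is not an eigenvalue of $A$. The joint level curve $\Gamma$
of $(u,\theta_0)$ through $y_*$ is a regular closed curve. Take coordinates
$(s,u,\theta_0)$, $s\in\R/\mathbb Z$, on a tube around $\Gamma$, with $s=0$
at $y_*$. For $\delta=0$, the field $Y_0=y\times Ay$ is a nonvanishing
multiple of $\partial_s$, and
\[
Y_1\cdot\nabla\theta_0=\det(y,Ay,A^2y).
\]
This is $y_1y_2y_3$ times a nonzero Vandermonde determinant. So it does not
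vanish for $|s|\le2\ell$, if $\ell>0$ is small and the tube is thin.

Shrink the tube and unroll it over $-\ell\le s\le1+\ell$. For small $\delta$,
solve $Y_0\cdot\nabla\hat\theta=0$ there, with $\hat\theta=\theta_0$ on
$s=0$. Then $\hat\theta\to\theta_0$ in $C^1$ as $\delta\to0$. Choose
$\zeta\in C_c^\infty(-\ell,1+\ell)$ with
$\sum_{i\in\mathbb Z}\zeta(s+i)=1$, and put
\[
\theta(s,\cdot)=\sum_{i\in\mathbb Z}\zeta(s+i)\,\hat\theta(s+i,\cdot).
\]
This is a smooth function on the tube that tends to $\theta_0$ in $C^1$, and
$Y_0\cdot\nabla\theta$ is supported in $|s|\le\ell$. Define
$t=-(Y_0\cdot\nabla\theta)/(Y_1\cdot\nabla\theta)$ for $|s|\le2\ell$ and
$t=0$ elsewhere. For small $\delta$, the function $t$ is smooth and uniformly
small, and $Y_0+tY_1$ annihilates both $u$ and $\theta$.

Let $w\not\equiv0$ be a bump function of $(u,\theta)$ supported in a smaller
tube. Cut $t$ off outside the smaller tube, and put
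$\sigma_*=\sigma_0+t\sigma_1$, which is positive definite. Then
\[
N\cdot\sigma_*\nabla w=(Y_0+tY_1)\cdot\nabla w=0 .
\]
Since $N\ne0$, the field $\sigma_*\nabla w$ is a smooth combination of
$\sigma_0\nabla u$ and $\sigma_1\nabla u$. This is \eqref{lin}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{class}]
The two listed types of class have the one-current property by Theorem
\ref{main}. By Propositions \ref{big} and \ref{tri}, it remains to consider a
class of rank two, locally spanned by $\sigma_0$ and $\sigma_1$, for which
$\sigma_0^{-1}\sigma_1$ has a repeated eigenvalue $\nu$ at every point of
$\overline\Omega$. As the rank is two, $\nu$ has multiplicity exactly two and
is smooth. So $\sigma_1-\nu\sigma_0=\pm e\otimes e$ with $e$ smooth and
nowhere zero. After the normalization $e\cdot\sigma_0^{-1}e=1$, the class
determines $e$ up to sign. If $e$ is not coherently twisted, Proposition
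\ref{notw} applies. That proposition is also the last assertion of the
theorem.
\end{proof}

\section{Appendix: Realizing a Function as a Potential}\label{app}
Both parts of the next lemma are standard. Part (b) follows from the global
solvability of non-trapping vector fields \cite[Section 6.4]{DH}. See also
\cite{BMT} on the realizability of electric fields.

\begin{lemma}\label{real}
{\rm(a)} Let $K\subset\Omega\subset\R^3$ be compact with connected
complement. A smooth function without critical points near $K$ agrees near
$K$ with a smooth function on $\R^3$ that has no critical point in
$\overline\Omega$.

{\rm(b)} Let $v$ and $\sigma_*$ be smooth near $\overline\Omega$, with
$\nabla v\ne0$ and $\sigma_*$ positive definite. Then
$\dv(c\sigma_*\nabla v)=0$ in $\Omega$ for some positive
$c\in C^\infty(\overline\Omega)$.
\end{lemma}
\begin{proof}
(a) Extend the function so that it equals $x_1$ outside a large ball, and
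perturb it away from $K$ to a Morse function with finitely many critical
points. Since $\R^3\setminus K$ is connected, a compactly supported
diffeomorphism of this set moves the critical points out of
$\overline\Omega$. Compose with its inverse.

(b) Put $Y=\sigma_*\nabla v$. We must solve $Y\cdot\nabla\log c=-\dv Y$ on
$\overline\Omega$. By a partition of unity, it suffices to solve
$Y\cdot\nabla\phi=q$ on $\overline\Omega$ for $q$ supported in a small
neighbourhood of a given point $x\in\overline\Omega$. Since $Y\cdot\nabla v$
has a positive lower bound near $\overline\Omega$, the integral curve from
$x$ is injective and reaches a point outside $\overline\Omega$. Take a thin
flow box around this arc whose far end lies outside $\overline\Omega$.
Integrate $q$ along the flow from the near end, and cut the result off at the
far end.
\end{proof}

\section{Conclusions}\label{conc}
A single interior current determines two unknown conductivities, along and
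across the fibres, when the fibres are coherently twisted. In three
dimensions this condition is necessary, and together with the conformal
classes of \cite{HMN} these fibre classes exhaust the linear classes with the
one-current property. For $n\ge4$ we have proved only that the twisting
condition is sufficient. We have not treated insulators that touch the
fibres. We also leave open whether Theorem \ref{main} holds for
$e\not\equiv0$ when both conductivities are merely bounded and measurable.

\end{document}
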